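# HONEST AND ADAPTIVE CONFIDENCE BANDS FOR CORRELATION FUNCTIONS IN LONGITUDINAL AND SPATIAL DATA, WITHOUT SMOOTHNESS ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

In regression and density estimation, a confidence band cannot have uniform coverage and also adapt to unknown smoothness. We show that the covariance function of an irregularly sampled stationary field is an exception. Suppose that the measurement error variance is known, or can be removed by replication. We construct an explicit band whose coverage tends to one uniformly over a class of weakly dependent fields with no smoothness restriction. Its width has the minimax order on every Hölder class at once. In the Gaussian model with measurement error, no honest band has smaller order of width at any single Matérn covariance. Without information on the error variance such adaptation is impossible, and we find the order of the loss. We also construct a confidence set of valid covariance functions whose diameter is adaptively optimal in the uniform and $L^2$ norms together. It yields a positive semidefinite estimator whose integrated squared error is of smaller order than the usual kernel rate.

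**1. Introduction.** The subject of this paper is simultaneous inference for a stationary covariance or correlation function, when a long series or a large spatial field is observed at irregular locations. The observation at a location may be a vector, and the field need not be Gaussian.

The problem comes from Li et al. [17], who measured a cell cycle protein in the colonic crypts of rats and asked how the correlation between two crypts depends on their distance. They proved pointwise asymptotic normality of a kernel estimator, around a bias involving the second derivative of the target, and plotted the estimate with bootstrap standard errors. The questions asked of such a plot concern the whole curve: (a) at which distances the correlation differs from zero, (b) whether an apparent dip is real and (c) whether a parametric family fits. They call for a band that covers all lags at once and accounts for the bias. The smoothness is itself unknown, and common models such as the exponential are not differentiable at the origin. The band should therefore be *honest*, with coverage that is uniform over the model, and *adaptive*, with the order of width that could be achieved if the smoothness were known.

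Earlier work on irregularly sampled covariances deals with estimation and pointwise limits. Masry [20, 21] treated Poisson sampling in time. Hall, Fisher and Hoffmann [11] and Hall and Patil [12] studied kernel estimators and made them positive semidefinite. Guan, Sherman and Calvin [10] proved asymptotic normality at finitely many lags. More recently, Zhang and Li [26] and Kartsioukas, Stoev and Hsing [15] obtained convergence rates for function-valued fields. Wang et al. [25] gave a simultaneous band for a stationary covariance, but from many independent, densely observed, smooth curves, where the bias is negligible.

General theory suggests that our goal is out of reach. Low [18] showed that honest intervals for a density cannot adapt to smoothness. The adaptive bands of Giné and Nickl [9], Hoffmann and Nickl [13], Bull [1] and Chernozhukov, Chetverikov and Kato [6] remove functions from the model, by self-similarity or separation conditions. Dümbgen [8] and Cai, Low and Xia [2] obtain adaptation by assuming monotonicity or convexity.

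A covariance function needs no added assumption of this kind, because it is positive semidefinite. For a spectral cut-off estimator, this forces the bias to be largest at lag zero. At lag zero the target is a variance, which can be estimated without smoothing. The largest bias can therefore be estimated from the data.

This observation leads to three results. First, any upper confidence limit for the variance of the field yields a band for the whole covariance function, with an oracle inequality for its width (Theorem 1 and Corollary 1). In the separable model of [17] the subunits supply such a limit. Second, the width is optimal at individual covariances, and its dependence on what is known about the measurement error is unavoidable (Theorems 2 and 3). Third, a refinement gives honest confidence sets that adapt in $L^2$ to every smoothness $s\ge s_0$, for any chosen $s_0>0$ (Theorem 4). In the usual models such adaptation stops at $2s_0$; see Robins and van der Vaart [22].

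It is classical that the behavior of a positive semidefinite function at the origin controls its regularity everywhere. The closest statistical idea that we know is due to Carpentier, Eisert, Gross and Nickl [4]. They build confidence sets for a low-rank quantum state by subtracting estimated leading eigenvalues from the known trace, and our bias estimate is a Fourier counterpart of that step. Carpentier, Klopp, Löffler and Nickl [5] found that adaptive inference in matrix completion depends on replication or a known error variance, which parallels Theorem 3.

Section 2 describes the data and the band, and Section 3 gives its asymptotic theory. Section 4 treats positive semidefinite confidence sets and estimators, and Section 5 contains concluding remarks. The proofs are collected in the Appendix.

**2. Model assumptions and estimators.** We work with data of the following form.

- The units have locations $S_1,\dots,S_N$ in $[0,L]^d$. We put $n=L^d$ and $\Delta_{ij}=S_i-S_j$.
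- Each unit has $m\ge1$ subunits. With an unknown mean $\mu$, a stationary field $X$ and measurement errors $\varepsilon_i$, the response is
$$Y_i=\mu+X(S_i)+\varepsilon_i\in\mathbb R^m. \tag{1}$$
- The analyst chooses a symmetric matrix $Q$ of operator norm at most one. The target $C$ and the *nugget* $\tau$ are
$$C(u)=E\{X(0)^TQX(u)\},\qquad \tau=E(\varepsilon_1^TQ\varepsilon_1). \tag{2}$$
The correlation function is $\rho=C/C(0)$.

For $m=1$ and $Q=1$, these are the usual covariance and error variance. In the separable model of [17], $E\{X(0)X(u)^T\}=G\rho(u)$ for a matrix $G$, and the errors of different subunits are uncorrelated. Suppose that $m\geq2$ and that the off-diagonal entries of $G$ have a positive sum. Then $Q=(\mathbf 1\mathbf 1^T-I)/(m-1)$ makes $C$ a positive multiple of $\rho$ and gives $\tau=0$, whatever the error variances are. Replicated measurements are the case $G\propto\mathbf 1\mathbf 1^T$.

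We treat one subject. For a fixed number of independent subjects, one centers each at its own mean and pools the sums below. Cumulants then add, and the proofs are unchanged.

Write $B_R=[-R,R]^d$, and let $W=B_D$ be the fixed set of lags of interest. Let $\mathcal K$ be the cone of real, continuous, positive semidefinite functions on $\mathbb R^d$. By Bochner's theorem, each $\Gamma\in\mathcal K$ is the Fourier transform of a finite symmetric measure $F_\Gamma\ge0$.

Fix an infinitely differentiable window $w\in\mathcal K$ that is nonnegative, positive on $W$ and zero outside some $B_{D_0}$, with $w(0)=1$. A normalized self-convolution of a smooth even bump will do. For $\Gamma\in\mathcal K$, define
$$f_\Gamma(\omega)=(2\pi)^{-d}\int w(u)\Gamma(u)\cos(\omega\cdot u)\,du,$$
$$\Gamma_R(t)=\int_{B_R}f_\Gamma(\omega)\cos(\omega\cdot t)\,d\omega,\qquad \beta_\Gamma(R)=\int_{B_R^c}f_\Gamma(\omega)\,d\omega .$$
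The function $f_1$, obtained from $\Gamma\equiv1$, is a rapidly decreasing probability density, and $f_\Gamma=f_1*F_\Gamma\ge0$. Fourier inversion therefore gives the identity on which the paper rests:
$$\sup_t|w(t)\Gamma(t)-\Gamma_R(t)|=\beta_\Gamma(R)=\Gamma(0)-\Gamma_R(0). \tag{3}$$

To remove edge effects, let $\chi_{ij}$ be the indicator that $(S_i+S_j)/2$ lies in $\mathcal I=[D_0,L-D_0]^d$. Put
$$Z_{ij}=(Y_i-\overline Y)^TQ(Y_j-\overline Y),\qquad \widehat p=\sum_{i\ne j}\chi_{ij}w(\Delta_{ij})\Big/\int w .$$
We estimate $f_C$ by a lag window estimator of the type used by Masry [20],
$$\widehat f(\omega)=(2\pi)^{-d}\,\widehat p^{-1}\sum_{i\ne j}\chi_{ij}w(\Delta_{ij})\cos(\omega\cdot\Delta_{ij})Z_{ij}.$$
Inverting it over $B_R$ gives a kernel estimator of $C_R$ with bandwidth $1/R$:
$$\widehat C_R(t)=\widehat p^{-1}\sum_{i\ne j}\chi_{ij}w(\Delta_{ij})K_R(t-\Delta_{ij})Z_{ij},\qquad K_R(u)=\prod_{l=1}^d\frac{\sin(Ru_l)}{\pi u_l}. \tag{4}$$
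Our allowance $z_R$ for its random error is defined by
$$\widehat M=N^{-1}\sum_i|Y_i-\overline Y|^4,\qquad \widehat\sigma^2=2\widehat M/\widehat p,\qquad z_R=2\widehat\sigma\{(R/\pi)^d\log n\}^{1/2}.$$

Let $\ell=\exp(\sqrt{\log n})$, and let $\mathcal R$ be the set of powers of two with $\ell\le R^d\le n/\ell$. Given an upper limit $\overline v$ for $C(0)$, define
$$\widehat R=\mathop{\rm argmax}_{R\in\mathcal R}\{\widehat C_R(0)-2z_R\},\qquad \widehat h=\overline v-\widehat C_{\widehat R}(0)+2z_{\widehat R}. \tag{5}$$
The proposed band for $C$ is
$$\{\widehat C_{\widehat R}(t)\pm\widehat h\}/w(t),\qquad t\in W. \tag{6}$$
If a lower bound $\tau_0\le\tau$ is known, we use
$$\overline v=\widehat v-\tau_0+\widehat\sigma\log n,\qquad \widehat v=N^{-1}\sum_iZ_{ii}. \tag{7}$$

**3. Asymptotic results.** We let $L\to\infty$. For $A\ge1$, let $\mathcal P(A)$ be the class of models that satisfy the conditions below. The procedure does not use $A$.

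1. The locations form a Poisson process on $[0,L]^d$ with unknown intensity $\lambda(x)=g(x/L)$. Here $A^{-1}\le g\le A$, and $g$ has Lipschitz constant at most $A$. If $d\ge5$, then $g$ is constant.
2. The field $X$ is jointly measurable and strictly stationary, with mean zero. The errors are independent and identically distributed, with mean zero. The field, errors and locations are independent. Also, $E|\varepsilon_1|^k\le(Ak)^{Ak}$ for all $k\geq1$, and $M=E|X(0)+\varepsilon_1|^4\ge A^{-1}$.
3. For each $k\ge2$ there is an even function $\phi_k:\mathbb R^d\to[0,1]$, with $\int\phi_k\le Ak^A$, such that for all coordinates and locations,
$$|\operatorname{cum}\{X_{l_1}(x_1),\dots,X_{l_k}(x_k)\}|\le(Ak)^{Ak}\max_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\phi_k(x_i-x_j).$$
The maximum is over trees on $\{1,\dots,k\}$.
4. $C\in\mathcal K$.

Condition 3 expresses short-range dependence. For a Gaussian field only $k=2$ matters, and the condition says that the covariances are bounded and integrable. By the diagram formula it extends to centered polynomial transforms of such a field. It also holds for fields with a finite range of dependence and exponential tails. Condition 4 amounts to continuity when $Q$ is positive semidefinite, and in the separable example of Section 2.

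Smoothness will be needed only to describe the width of the band. For $s,H>0$, put
$$\mathcal H(s,H)=\{\Gamma\in\mathcal K:F_\Gamma(B_R^c)\le HR^{-s}\text{ for all }R\ge1\},\qquad r_n(s)=\Big(\frac{\log n}{n}\Big)^{s/(2s+d)}.$$
Up to the value of $H$ and a bound on $\Gamma(0)$, this is the intersection of $\mathcal K$ with a Hölder–Zygmund ball of order $s$. Indeed, the uniform norm of a Littlewood–Paley block of $\Gamma$ is its value at zero, which is a weighted spectral mass of a dyadic shell. The twice differentiable covariances of [17] have $s=2$, and a Matérn covariance of index $\nu$ has $s=2\nu$.

The phrase *with high probability* means with probability tending to one, uniformly over the models under discussion. The letter $c$ denotes positive constants that may change from line to line. In upper bounds they depend only on $A,d,m,D,w$ and any smoothness parameters in the statement.

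THEOREM 1. *With high probability over $\mathcal P(A)$, the inequalities*
$$\sup_{t\in W}|\widehat C_{\widehat R}(t)-w(t)C(t)|\ \le\ \widehat h\ \le\ \overline v-C(0)+\min_{R\in\mathcal R}\{\beta_C(R)+3z_R\} \tag{8}$$
*hold simultaneously for all numbers $\overline v\ge C(0)$. On the same event, $c^{-1}\le n\widehat\sigma^2\le c$ and $|\widehat v-C(0)-\tau|\le\widehat\sigma\log n$.*

By (3), $\beta_C(R)$ is exactly the uniform bias at bandwidth $1/R$. Thus the half-width is at most the best trade-off between bias and random error, plus the slack in an upper limit for the single number $C(0)$. That limit may be computed from the same data.

COROLLARY 1. *Let $\overline v$ be given by (7).*

(a) *The band (6) covers $C$ on all of $W$ with high probability, over all models in $\mathcal P(A)$ with $\tau\ge\tau_0$.*

(b) *Suppose that $\tau=\tau_0$. Then $\widehat h\to0$ in probability under each model. For every $s,H>0$, we have $\widehat h\le c\,r_n(s)$ with high probability over the models with $C\in\mathcal H(s,H)$.*

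(c) *Suppose that $\tau=\tau_0=0$ and $C(0)\ge A^{-1}$. Then the conclusions of (a) and (b) hold for the following band for $\rho$:*
$$\{\widehat C_{\widehat R}(t)\pm(\widehat h+\widehat\sigma\log n)\}/\{\widehat v\,w(t)\},\qquad t\in W.$$

For lower bounds we use the Gaussian separable model. Fix a known $\mu$, a known $g$ satisfying condition 1, and a known positive semidefinite $G$ with $\operatorname{tr}(QG)=1$. Let $P_{C,\sigma_\varepsilon^2}$ be the law of the data when $X$ is Gaussian with covariance $G\,C(u)$ and the errors are $\text{Normal}(0,\sigma_\varepsilon^2I)$. For an integrable $C_0\in\mathcal K$, let
$$\mathcal N=\{C\in\mathcal K:\|C-C_0\|_1\le1,\ \|C-C_0\|_\infty\le1\}.$$
When $C\in\mathcal N$ and $\sigma_\varepsilon^2$ stays in a compact subset of $(0,\infty)$, these models lie in one class $\mathcal P(A)$. A procedure has *level $1-\alpha$* over a family if the lower limit of its smallest coverage probability is at least $1-\alpha$. Constants in lower bounds may depend on all the fixed quantities, but not on $n$ or on the procedure.

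THEOREM 2. *Let $\sigma_\varepsilon^2>0$ be known. Suppose that $C_0$ has a spectral density $f^0(\omega)\asymp\theta(1+|\omega|)$, where $\theta>0$ and, for some $0<s_1\le s_2$, the function $r^{d+s_1}\theta(r)$ is nonincreasing and $r^{d+s_2}\theta(r)$ is nondecreasing. Let $R_n$ solve $nR^d\theta^2(R)=\log n$, and put $\psi_n=R_n^d\theta(R_n)$.*

(a) *Under $P_{C_0,\sigma_\varepsilon^2}$, the band given by (6) and (7) with $\tau_0=\tau$ has $\widehat h\le c\psi_n$ with high probability.*

(b) *Let $W_0\subset W$ be open and nonempty. Let $\{I_n(t):t\in W_0\}$ be any band of simultaneous level $1-\alpha$ over those $C\in\mathcal N$ that have $C(0)=C_0(0)$ and a spectral density between $f^0/2$ and $3f^0/2$. Then*
$$\liminf_{n\to\infty}P_{C_0,\sigma_\varepsilon^2}\Big\{\sup_{t\in W_0}|I_n(t)|\ge\psi_n/c\Big\}\ge1-2\alpha .$$

For $\theta(r)=r^{-d-s}$, which includes the Matérn family, $\psi_n=r_n(s)$. The rates in Corollary 1 are therefore minimax. More is true: at each such covariance, even an analyst who knew the spectral density to within 50% could improve on (6) only by a constant factor. The theorem also allows the smoothness to fluctuate from one scale to another.

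The next result shows that information on the nugget is necessary, even at a single lag.

THEOREM 3. *Let $m=1$ and $Q=G=1$, so that $\tau=\sigma_\varepsilon^2$. Fix $t\ne0$, and let $I_n$ be a confidence interval for $C(t)$.*

(a) *Let $\tau_0>0$ and $0<\eta_n\le1$. If $I_n$ has level $1-\alpha$ over $C\in\mathcal N$ and $\tau\in[\tau_0,\tau_0+\eta_n]$, then*
$$\liminf_{n\to\infty} P_{C_0,\tau_0+\eta_n}(|I_n|\ge\eta_n)\ge1-2\alpha .$$

(b) *Let $\tau_1>0$ and $C_0\in\mathcal H(s,H/2)$. If $I_n$ has level $1-\alpha$ over $C\in\mathcal N\cap\mathcal H(s,H)$ and $\tau\in[\tau_1/2,\tau_1]$, then, however smooth $C_0$ is,*
$$\liminf_{n\to\infty} P_{C_0,\tau_1}(|I_n|\ge n^{-s/(2s+d)}/c)\ge1-3\alpha .$$

REMARK. Let $C_0$ be as in Theorem 2, and suppose that the nugget is known only to lie in an interval of length $\eta_n$. Theorems 1–3 show that the best width at $C_0$, in the worst case over that interval, has order $\psi_n+\eta_n$, and that (6) attains it. Point estimation needs no such knowledge. The choice $\widehat R$ does not involve $\overline v$, so (8) with $\overline v=C(0)$ bounds the error of $\widehat C_{\widehat R}$ for any nugget.

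**4. Positive semidefinite confidence sets and estimators.** The center of (6) need not be a valid covariance function, and kriging requires one. We now work inside the cone $\mathcal K$.

Fix $s_0>0$ and an even integer $q>2+d/s_0$. Let $\Omega$ be the least power of two above $n^{1+1/s_0}$, and write $\xi_\Gamma=(2\pi)^d(\widehat f-f_\Gamma)$. Let $\mathcal S_0$ be the convex set of all $\Gamma\in\mathcal K$ such that
$$\sup_{t\in W}|\widehat C_R(t)-\Gamma_R(t)|<z_R\quad\text{for all }R\in\mathcal R, \tag{9}$$
$$\Big(\frac1{|B_R|}\int_{B_R}\xi_\Gamma^q\Big)^{1/q}<q^{1/2}\|w\|_2\,\widehat\sigma\quad\text{for all powers of two }R\in[\ell^{1/d},\Omega], \tag{10}$$
$$\sup_{B_\Omega}|\xi_\Gamma|<\widehat\sigma\log n,\qquad \beta_\Gamma(\Omega)<\widehat\sigma. \tag{11}$$
Our confidence set is $\mathcal S=\{\Gamma\in\mathcal S_0:\Gamma(0)\le\overline v\}$, with $\overline v$ from (7).

Our estimator $\widetilde C$ is a member of $\mathcal S_0$ that minimizes $\Gamma(0)$ to within $1/n$, or zero if $\mathcal S_0$ is empty. Since $\Gamma(0)$ is the total spectral mass, this is a version of the Dantzig selector of Candès and Tao [3]. The constraints are open under locally uniform convergence. Hence $\widetilde C$ can be chosen measurably among the finite sums $\sum b_k\cos(\omega_k\cdot u)$ with rational $b_k\ge0$ and rational $\omega_k$.

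THEOREM 4. *Let $s\ge s_0$ and $H>0$.*

(a) *With high probability over the models in $\mathcal P(A)$ with $C\in\mathcal H(s,H)$, we have $C\in\mathcal S_0$, and every $\Gamma\in\mathcal S_0$ with $\Gamma(0)\le C(0)+r_n(s)$ satisfies*
$$\sup_W|\Gamma-C|\le c\,r_n(s),\qquad \int_W(\Gamma-C)^2\le c\,n^{-(2s+d)/(2s+2d)}. \tag{12}$$
*In particular, $\widetilde C$ satisfies (12) whatever the nugget is. If $\tau=\tau_0$, then $\mathcal S$ contains $C$ and all its members satisfy (12).*

(b) *In the Gaussian model with known $\sigma_\varepsilon^2>0$, let $C_0\in\mathcal H(s,H/2)$ and $0<\alpha<1$. For all large $n$ and every estimator $\check C$,*
$$\sup_{C\in\mathcal N\cap\mathcal H(s,H)}P_{C,\sigma_\varepsilon^2}\Big\{\int_W(\check C-C)^2\ge n^{-(2s+d)/(2s+2d)}/c\Big\}\ge1-\alpha .$$

Any point of a confidence set can serve as an estimator, so (b) also shows that the $L^2$ diameter of $\mathcal S$ has optimal order. Neither $s$ nor $H$ is used in the construction.

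REMARK. For $d=1$ and $s=2$, the bias and variance expansions in [17] lead to squared error of order $n^{-4/5}$. The minimax order of the integrated squared error is instead $n^{-5/6}$. In every dimension the rate in (12) is faster than $n^{-1/2}$. The gain arises because positivity turns a Hölder condition into an $L^1$ condition on the spectrum. Rates of this type are known for sequence models from Donoho and Johnstone [7]; for regression over the related spectral Barron classes, see Ma and Yang [19].

**5. Discussion.** At the level of rates, honest inference for an entire covariance function costs no more than estimating it and bounding its value at the origin. This has a consequence for design. Two measurements with uncorrelated errors at each location permit full adaptation, while one measurement with an unknown error variance does not.

The band answers the three questions of Section 1 together. For example, one may reject a parametric family when none of its members lies in the band. The size of this test tends to zero uniformly over $\mathcal P(A)$. If the nugget is known or removed, the test detects every $C\in\mathcal H(s,H)$ whose uniform distance on $W$ from the family exceeds a constant multiple of $r_n(s)$.

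The results have limits. They are asymptotic, and we have not studied finite-sample performance. The band is conservative, although Theorem 2 shows that exact calibration could improve only the constant in its width. The lag set is bounded. Unlike Li et al. [17], we require moments of all orders and errors that are independent across units. Finally, the lower bounds assume a positive error variance. For noiseless data the band remains honest and the upper bounds still hold, but we do not claim that they are optimal.

## APPENDIX: PROOFS

Section A.1 gives lemmas on sums over pairs of locations. Section A.2 gives a lemma on Gaussian laws, and Section A.3 proves the theorems and the corollary. Throughout, $n$ is large and $o(1)$ terms are uniform over $\mathcal P(A)$.

**A.1. Sums over pairs of locations.** Put $y_i=Y_i-\mu$. A *pair sum* is
$$T(a)=\sum_{i\ne j}\chi_{ij}\,a(\Delta_{ij})\,\Phi(y_i,y_j),$$
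where $a$ is bounded and vanishes outside $B_{D_0}$, and $\Phi$ is a polynomial of degree at most two with coefficients bounded by $c$. A *site sum* is $\sum_i\Phi(y_i)$, with degree at most four. Lemmas A.1(i) and A.2 also hold, with the same proofs, if $\chi_{ij}$ is replaced by 1.

The *main* pair sum has $\Phi(y,y')=y^TQy'$. Its mean is $\int aCp$, where
$$p(u)=\int_{\mathcal I}\lambda(x+u/2)\lambda(x-u/2)\,dx,\qquad p_0=p(0)\asymp n .$$

We use the multivariate Mecke formula (Last and Penrose [16]): the expected sum of a function over distinct $k$-tuples of Poisson points is its integral against the $k$th power of the intensity measure. The first two lemmas follow the method of cumulants, for which see Saulis and Statulevičius [23].

LEMMA A.1. (i) *For $k\ge2$, the $k$th cumulant of a site sum is at most $(ck)^{ck}n$ in absolute value, and*
$$|\operatorname{cum}\{T(a_1),\dots,T(a_k)\}|\le(ck)^{ck}\,n\,\|a_1\|_2\|a_2\|_2\prod_{l\ge3}\|a_l\|_\infty .$$

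(ii) *For the main pair sum there is a function $\Xi$, not depending on $a$, such that $|\Xi|\le cn$ and*
$$\operatorname{var}\{T(a)\}\le2M\int a^2p+\iint a(u)a(v)\Xi(u,v)\,du\,dv .$$

PROOF. Expand each $\Phi$ into monomials in the coordinates of the field and the errors. This gives at most $c^k$ choices, and we fix one.

In the product of the $k$ sums, let $\mathcal A$ be the partition of the summation indices that records which of them coincide. The two indices of one pair sum lie in different blocks. Conditionally on $X$, apply the Mecke formula to the locations marked by their errors. This gives an integral with one location for each block of $\mathcal A$. Then expand the expected product of the field factors into products of cumulants, indexed by partitions $\mathcal B$ of these factors. Singleton blocks of $\mathcal B$ contribute zero.

Link two of the $k$ sums if they meet a common block of $\mathcal A$ or of $\mathcal B$. The term indexed by $(\mathcal A,\mathcal B)$ factors over the connected components of this relation, and the same expansion holds for every subfamily of the sums. By uniqueness in the moment–cumulant formula, the joint cumulant is the sum of the connected terms.

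In a connected term, apply condition 3 and bound each maximum over trees by a sum. Let $\phi$ be the maximum of $\phi_2,\dots,\phi_{4k}$ and the indicator of $B_{D_0}$. Then $\phi\le1$ and $\int\phi\le ck^{A+1}$. There are at most $2k$ indices and $4k$ field or error factors. The number of partitions and trees, the error moments, and the constants from conditions 1 and 3 therefore contribute at most $(ck)^{ck}$ in total.

What remains is an integral indexed by a connected multigraph on the blocks of $\mathcal A$. Each pair sum gives an edge with weight $|a_l|$, which is not a loop. All other edges have weight $\phi$. Each weight is evaluated at the difference of the two endpoint locations. Given a spanning tree, we may integrate over one vertex and the differences along the tree. This change of variables has unit Jacobian, and the free vertex contributes a factor $n$. For site sums, bounding the edges outside the tree by 1 proves (i).

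For pair sums, use $|a_l|\le\|a_l\|_\infty\phi$ for $l\ge3$, together with
$$|a_1(u)a_2(v)|\le\{a_1^2(u)\phi(v)\}^{1/2}\{\phi(u)a_2^2(v)\}^{1/2}.$$
Apply the Cauchy–Schwarz inequality. In the integral containing $a_l^2$, for $l=1,2$, choose a spanning tree through that edge and bound the edges outside it by 1. This integral is at most $n\|a_l\|_2^2(ck^{A+1})^{2k}$, which proves (i).

For (ii), take $k=2$. First consider the terms in which the two $a$-edges join the same two vertices. Every $\mathcal B$ then gives a connected term, so summing over $\mathcal B$ and the monomials restores the second moment of $y_i^TQy_j$ given the locations. This moment is at most $M$. Since $p$ is even, these terms total at most
$$M\int|a(u)|\{|a(u)|+|a(-u)|\}p(u)\,du\le2M\int a^2p .$$
In every other term, the two $a$-edges lie in a common spanning tree. Integrating out all variables except their lags $u$ and $v$ leaves a kernel bounded by $cn$. The sum of these kernels is $\Xi$. $\square$

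LEMMA A.2. *Fix $\kappa>0$, and let $k=2\lceil(\kappa/2)\log n\rceil$ and $1\le J\le n/\ell$.*

(i) *Let $T$ be a site sum with $J=1$, or a pair sum with*
$$\|a\|_2^2\le cJ,\qquad\|a\|_\infty\le cJ. \tag{13}$$
*If $V\ge\max\{\operatorname{var}(T),nJ/c\}$, then*
$$\{E(T-ET)^k\}^{1/k}\le\{1+o(1)\}(kV/e)^{1/2},\qquad P\{|T-ET|>(kV)^{1/2}\}\le n^{-\kappa/2+o(1)}.$$
*A constant multiple of $nJ$ is always an admissible $V$.*

(ii) *Let $a_t$ depend smoothly on $t$ in a cube of side $\Lambda\ge1/c$. Suppose that, for some $b\ge1$, the functions $b^{-|\iota|}\partial_t^\iota a_t$ satisfy (13) for all $t$ and all $\iota\in\{0,1\}^d$. If $V$ is admissible for every $T(a_t)$, then*
$$P\Big\{\sup_t|T(a_t)-ET(a_t)|>(kV)^{1/2}\Big\}\le(\Lambda b)^d\,n^{-\kappa/2+o(1)}.$$

PROOF. By Lemma A.1, for $3\le j\le k$ the $j$th cumulant of $T/V^{1/2}$ is bounded by
$$(cj)^{cj}(J/n)^{(j-2)/2}\le\delta^{j-2},\qquad\delta=(ck)^{3c}\ell^{-1/2}.$$
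The second cumulant is at most 1, and $\delta k^{1/2}\to0$. Moments are polynomials in the cumulants with nonnegative coefficients. Hence, for any $x>0$,
$$V^{-k/2}E(T-ET)^k\le\frac{k!}{x^k}\exp\Big(\sum_{j\ge2}\frac{\delta^{j-2}x^j}{j!}\Big)\le\frac{k!}{x^k}\exp(x^2e^{\delta x}/2).$$
Taking $x=k^{1/2}$ and using Stirling's formula gives $(k/e)^{k/2}e^{o(k)}$. Markov's inequality gives the tail bound, and Lemma A.1 gives $\operatorname{var}(T)\le cnJ$.

For (ii), put $\zeta(t)=T(a_t)-ET(a_t)$. Cut the cube into $\lceil\Lambda b\log n\rceil^d$ cubes of side $h\le(b\log n)^{-1}$. On each of them, the fundamental theorem of calculus in each coordinate gives
$$\sup|\zeta|\le\sum_{\iota\in\{0,1\}^d}h^{|\iota|-d}\int|\partial^\iota\zeta| .$$
By Minkowski's inequality and (i), the $L^k$ norm of the right side is at most
$$\{1+o(1)\}(kV/e)^{1/2}+c(knJ)^{1/2}/\log n=\{1+o(1)\}(kV/e)^{1/2}.$$
Apply Markov's inequality and sum over the small cubes. $\square$

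LEMMA A.3. *We have $|p(u)-p_0|\le cn^{1/2}$ on $B_{D_0}$. With high probability,*
$$|\overline y|+|\widehat p/p_0-1|+|\widehat M-M|+|\widehat v-C(0)-\tau|\le c(\log n/n)^{1/2}.$$
*On this event $\widehat\sigma=\{1+o(1)\}\sigma$, where $\sigma^2=2M/p_0\asymp1/n$.*

PROOF. If $g$ is constant, so is $p$. Otherwise $d\le4$. Put $v=u/2$ and $\Psi(v)=\int_{\mathcal I+v}\lambda^2$. Then
$$p(u)-p_0=\tfrac12\{\Psi(v)+\Psi(-v)-2\Psi(0)\}-\tfrac12\int_{\mathcal I}\{\lambda(x+v)-\lambda(x-v)\}^2dx .$$
The last integral is $O(L^{d-2})$. Each partial derivative of $\Psi$ is a difference of integrals of $\lambda^2$ over opposite faces of $\mathcal I+v$, so it has Lipschitz constant $O(L^{d-2})$. Thus $|p(u)-p_0|\le cL^{d-2}\le cn^{1/2}$.

Next apply Lemma A.2(i), with $J=1$, to $\widehat p$, $N$, $\sum y_i^TQy_i$, $\sum|y_i|^4$ and the coordinates of $\sum y_i$. Their means are $p_0+O(n^{1/2})$, $EN\asymp n$, $\{C(0)+\tau\}EN$, $M\,EN$ and zero. To finish, note that
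$$\widehat v=N^{-1}\sum y_i^TQy_i-\overline y^TQ\overline y,\qquad \Big|\widehat M^{1/4}-\Big(N^{-1}\sum|y_i|^4\Big)^{1/4}\Big|\le|\overline y| .\qquad\square$$

In the next two lemmas, $T(a)$ is the main pair sum, and $\widehat T(a)$ is the same sum with $Z_{ij}$ in place of $y_i^TQy_j$. We have
$$\widehat T(a)-\widehat p\int aC=\{T(a)-ET(a)\}+\{\widehat T(a)-T(a)\}+\int aC\,(p-\widehat p). \tag{14}$$
The middle term equals
$$-\overline y^TQ\sum_{i\ne j}\chi_{ij}a(\Delta_{ij})(y_i+y_j)+\overline y^TQ\overline y\sum_{i\ne j}\chi_{ij}a(\Delta_{ij}).$$
The first sum has mean zero. The mean of the second is at most $cn\|a\|_1\le cnJ^{1/2}$ in absolute value. Consider $O(\log n)$ families as in Lemma A.2(ii), each with $\Lambda b\le n^c$. That lemma, with $\kappa$ large, and Lemma A.3 show that with high probability, uniformly over these families,
$$|\widehat T(a)-T(a)|\le cJ^{1/2}\log n. \tag{15}$$

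LEMMA A.4. *With high probability, (9) holds for $\Gamma=C$.*

PROOF. For $R\in\mathcal R$, take $a_t(u)=w(u)K_R(t-u)$. The left side of (14) is then $\widehat p\{\widehat C_R(t)-C_R(t)\}$. The Fourier transform of $K_R$ is the indicator of $B_R$. Hence $\|K_R\|_2^2=(R/\pi)^d$, and Lemma A.2(ii) applies with $J=R^d$, $b=R$ and $\Lambda=2D$.

Also $\|a_t\|_1\le c(\log R)^d$. Since $R^d\ge\ell\to\infty$, Lemmas A.1(ii) and A.3 allow
$$V=\{1+o(1)\}\,2Mp_0(R/\pi)^d .$$
Take $\kappa=3$. Outside an event of probability $\sum_{R\in\mathcal R}R^dn^{-3/2+o(1)}=o(1)$, we get, for every $R\in\mathcal R$,
$$\sup_{t\in W}|T(a_t)-ET(a_t)|\le\{\sqrt3+o(1)\}\,p_0\,\sigma\{(R/\pi)^d\log n\}^{1/2}.$$

In the last term of (14), write $p-\widehat p=(p-p_0)+(p_0-\widehat p)$ and use $|\int a_tC|=|C_R(t)|\le C(0)$. This bounds the term by $cn^{1/2}(\log R)^d+c(n\log n)^{1/2}$. Both this bound and (15) are $o\{(nR^d\log n)^{1/2}\}$. The result follows from Lemma A.3, because $\sqrt3<2$. $\square$

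LEMMA A.5. *With high probability, (10) and the first inequality in (11) hold for $\Gamma=C$.*

PROOF. Take $a_\omega(u)=w(u)\cos(\omega\cdot u)$. The left side of (14) is then $\widehat p\,\xi_C(\omega)$. Lemma A.2(ii) applies with $J=b=1$, $\Lambda=2\Omega$ and $\kappa$ large. With high probability, all three terms in (14) are $O\{(n\log n)^{1/2}\}$ uniformly on $B_\Omega$. This proves the claim about (11).

As a function of $\omega$, the last term of (14) is the cosine transform of a function supported in $B_{D_0}$ and bounded by $c(n\log n)^{1/2}$. Its $L^2$ and $L^\infty$ norms, and hence its $L^q$ norm, obey a bound of that order. Its normalized $L^q$ norm on $B_R$ is thus at most $c(n\log n)^{1/2}\ell^{-1/q}=o(n^{1/2})$. By (15), the middle term is also $o(n^{1/2})$.

It remains to treat $\zeta(\omega)=n^{-1/2}\{T(a_\omega)-ET(a_\omega)\}$. Let $\gamma$ be its covariance function. By Lemma A.1(i), $|\gamma|\le c$, and the joint cumulants of $\zeta$ of orders $3,\dots,2q$ are $O(n^{-1/2})$. The moment–cumulant formula gives
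$$E\zeta^q(\omega)=(q-1)!!\,\gamma(\omega,\omega)^{q/2}+O(n^{-1/2}),$$
$$|\operatorname{cov}\{\zeta^q(\omega),\zeta^q(\omega')\}|\le c|\gamma(\omega,\omega')|+cn^{-1/2}.$$

Again by Lemma A.1(i), the map $a\mapsto n^{-1/2}\operatorname{cov}\{\zeta(\omega),T(a)\}$ is a linear functional on $L^2(B_{D_0})$ of norm at most $c$. The Riesz and Plancherel theorems then give $\int\gamma^2(\omega,\omega')\,d\omega'\le c$.

By Lemma A.1(ii), $\gamma(\omega,\omega)\le v_0+|\varrho(\omega)|$, where
$$v_0=2Mn^{-1}\int w^2p\asymp1,\qquad \varrho(\omega)=n^{-1}\iint a_\omega(u)a_\omega(v)\Xi(u,v)\,du\,dv .$$
Writing the product of cosines as a sum shows that $\varrho$ is the cosine transform of a bounded function supported in $B_{2D_0}$. Hence $\|\varrho\|_\infty+\|\varrho\|_2\le c$.

Let $\Upsilon_R$ be the average of $\zeta^q$ over $B_R$. These bounds and the Cauchy–Schwarz inequality give
$$E\Upsilon_R\le(q-1)!!\,v_0^{q/2}+c(R^{-d/2}+n^{-1/2}),\qquad\operatorname{var}(\Upsilon_R)\le c(R^{-d/2}+n^{-1/2}).$$
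Since $q\ge4$, we have $(q-1)!!<(q-1)^{q/2}$. By Chebyshev's inequality, $\Upsilon_R\le\{(q-1)v_0\}^{q/2}$ for all $R$ in (10), except with probability $O(\ell^{-1/2}+n^{-1/2}\log n)$. Finally, $(nv_0)^{1/2}/\widehat p=\{1+o(1)\}\|w\|_2\widehat\sigma$, and (10) follows. $\square$

**A.2. Comparison of Gaussian laws.** Part (ii) below is an instance of the second moment method; see Ingster and Suslina [14]. We write $\|\cdot\|_F$ for the Frobenius norm.

LEMMA A.6. *Let $\Sigma$ be a covariance matrix with eigenvalues at least $v>0$.*

(i) *If $\Sigma+U$ has the same property, the Kullback–Leibler divergence between $\text{Normal}(0,\Sigma+U)$ and $\text{Normal}(0,\Sigma)$ is at most $\|U\|_F^2/(2v^2)$.*

(ii) *Let $U_1,\dots,U_J$ be symmetric, with $\operatorname{tr}(U_kU_l)=0$ for $k\ne l$. Suppose that $\|U_k\|_F^2\le v^2\gamma$ and $\|U_k\|_{\rm op}\le v\delta$, where $\delta\le1/2$. Then the likelihood ratio of the uniform mixture of the $2J$ laws $\text{Normal}(0,\Sigma\pm U_k)$ to $\text{Normal}(0,\Sigma)$ has second moment, under the latter law, at most*
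$$\exp(\delta^2\gamma)\,(1+e^{\gamma/2}/J).$$

PROOF. The divergences in the two directions sum to $\frac12\operatorname{tr}\{\Sigma^{-1}U(\Sigma+U)^{-1}U\}$, which gives (i).

For (ii), put $V_k=\Sigma^{-1/2}U_k\Sigma^{-1/2}$ and $\Theta_{kl}=\operatorname{tr}(V_kV_l)$. For any vector $x$, orthogonality gives
$$x^T\Theta x=\Big\|\sum x_kV_k\Big\|_F^2\le v^{-2}\sum x_k^2\|U_k\|_F^2\le\gamma|x|^2 .$$
Hence $\sum_l\Theta_{kl}^2\le\gamma^2$. The power series of $\cosh$ then yields $\sum_l\{\cosh(\Theta_{kl}/2)-1\}\le e^{\gamma/2}$.

By Gaussian integration, the expected product of the likelihood ratios with indices $k$ and $l$ is $\det(I\mp V_kV_l)^{-1/2}$. The upper sign applies when their signs agree. For $j\ge2$,
$$|\operatorname{tr}\{(V_kV_l)^j\}|\le\|V_kV_l\|_F^2\,\delta^{2(j-2)}\le\gamma\,\delta^{2(j-1)}.$$
Expanding the logarithm of the determinant bounds the expected product by $\exp(\pm\Theta_{kl}/2+\delta^2\gamma)$. Averaging over signs and indices completes the proof. $\square$

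**A.3. Proofs of the main results.** Since $f_C=f_1*F_C$ and $f_1$ decreases rapidly, for every $s>0$ and $R\ge2$,
$$\beta_C(R)\le F_C(B_{R/2}^c)+C(0)\int_{B_{R/2}^c}f_1\le F_C(B_{R/2}^c)+cR^{-s}. \tag{16}$$
In particular, $\beta_C(R)\le cR^{-s}$ when $C\in\mathcal H(s,H)$.

PROOF OF THEOREM 1. Work on the events of Lemmas A.3 and A.4. The first gives the statements about $\widehat\sigma$ and $\widehat v$. Let $R\in\mathcal R$ and $\overline v\ge C(0)$. By (3), and by (9) at $t=0$,
$$\beta_C(R)=C(0)-C_R(0)\le\overline v-\widehat C_R(0)+z_R .$$
Using (3) and (9) again, we obtain, for all $t\in W$,
$$|\widehat C_R(t)-w(t)C(t)|\le\beta_C(R)+z_R\le\overline v-\widehat C_R(0)+2z_R\le\overline v-C(0)+\beta_C(R)+3z_R .$$
By (5), the third expression is minimized at $\widehat R$, where it equals $\widehat h$. This proves (8). $\square$

PROOF OF COROLLARY 1. On the event of Theorem 1,
$$0\le\overline v-C(0)\le\tau-\tau_0+2\widehat\sigma\log n,$$
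which gives (a). For the first claim in (b), use the smallest $R\in\mathcal R$ in (8). Both $\beta_C(R)$ and $z_R$ then tend to zero. For the second, take $R\asymp(n/\log n)^{1/(2s+d)}$, and use (16) and $\widehat\sigma\log n=o\{r_n(s)\}$.

For (c), note that $|\widehat v\rho-C|\le|\widehat v-C(0)|\le\widehat\sigma\log n$, that $w\le1$, and that $\widehat v\ge1/(2A)$. $\square$

PROOF OF THEOREM 2. Write $R=R_n$. The conditions on $\theta$ make $r^d\theta^2(r)$ continuous and strictly decreasing to zero, so $R$ is well defined. They also give
$$c^{-1}(n/\log n)^{1/(2s_2+d)}\le R\le c(n/\log n)^{1/(2s_1+d)},\qquad c^{-1}R^{-s_2}\le\psi_n\le cR^{-s_1}.$$
Moreover, $\psi_n=(R^d\log n/n)^{1/2}$ and
$$F_{C_0}(B_{R/2}^c)\le c\int_{R/2}^\infty r^{d-1}\theta(r)\,dr\le c\psi_n .$$
Part (a) follows from (8) and (16), with $s=s_2$, at the power of two in $[R,2R)$.

For (b), take a closed cube in $W_0$ that is disjoint from its reflection through the origin. Choose $J\asymp R^d$ points $t_k$ such that the cubes $t_k+B_{D_0/R}$ are disjoint and lie inside it. For a small constant $\epsilon>0$, put
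$$\delta_k(u)=\epsilon\psi_n\big[w\{R(u-t_k)\}+w\{R(u+t_k)\}\big].$$
These functions are even and have disjoint supports. They satisfy $\delta_k(0)=0$ and $\delta_k(t_k)=\epsilon\psi_n$. The Fourier transform of $\delta_k$ is bounded by
$$c\epsilon\,\theta(R)(1+|\omega|/R)^{-d-s_2}\le c\epsilon\,\theta(R+|\omega|)\le c\epsilon f^0(\omega).$$
For small $\epsilon$, the $2J$ functions $C_0\pm\delta_k$ therefore belong to the family in (b).

Given the locations, the covariance matrix of the data under $C_0$ has eigenvalues at least $\sigma_\varepsilon^2$. The alternatives change it by $\pm U_k$, where $U_k=[\delta_k(\Delta_{ij})]_{i,j}\otimes G$. Disjointness of the supports gives $\operatorname{tr}(U_kU_l)=0$ for $k\ne l$.

With high probability the locations have two properties. First, for each $k$, at most $cnR^{-d}$ pairs have their lag in the support of $\delta_k$. This follows from Lemma A.2(i), with $\kappa=4$, $\Phi=\chi_{ij}=1$ and $a$ equal to $R^d$ times the indicator of that support. Second, by the Poisson tail bound, no unit lattice cube contains more than $\log n$ locations. Consequently,
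$$\|U_k\|_F^2\le c\epsilon^2\psi_n^2nR^{-d}=c\epsilon^2\log n,\qquad\|U_k\|_{\rm op}\le c\psi_n\log n,$$
where the second bound comes from the row sums.

Since $J\ge n^{1/c}$ and $\psi_n\le n^{-1/c}$, the bound in Lemma A.6(ii) tends to one if $\epsilon$ is small. The locations have the same law under all the hypotheses. Hence the total variation distance between $P_{C_0,\sigma_\varepsilon^2}$ and the mixture of the alternatives tends to zero.

Under the mixture, with probability at least $1-\alpha-o(1)$, some interval $I_n(t_k)$ contains one of the two numbers $C_0(t_k)\pm\epsilon\psi_n$. The same is then true under $P_{C_0,\sigma_\varepsilon^2}$. Under that law the band also covers $C_0$ with probability at least $1-\alpha-o(1)$. When both events occur, some $I_n(t_k)$ has length at least $\epsilon\psi_n$. $\square$

PROOF OF THEOREM 3. For $0<\eta\le1$ and large $R$, define
$$C_\pm(u)=C_0(u)+\eta\big[w(Ru)\pm\tfrac12w\{R(u-t)\}\pm\tfrac12w\{R(u+t)\}\big].$$
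The added term has spectral density $\eta R^{-d}f_1(\omega/R)\{1\pm\cos(\omega\cdot t)\}\ge0$. Thus $C_\pm\in\mathcal N$, $C_\pm(0)=C_0(0)+\eta$ and $C_+(t)-C_-(t)=\eta$.

Compare $P_{C_0,\tau}$ with $P_{C_\pm,\tau-\eta}$. Given the locations, their covariance matrices have equal diagonals. Off the diagonal they differ by at most $\eta$, and only for pairs whose lag lies in a set of volume $cR^{-d}$. The expected number of such pairs is at most $cnR^{-d}$.

For (a), take $\eta=\eta_n$, $\tau=\tau_0+\eta_n$ and $R^d=n^2$. Both total variation distances are at most $c/n$. Under $P_{C_0,\tau}$, the interval therefore contains both $C_+(t)$ and $C_-(t)$ with probability at least $1-2\alpha-o(1)$.

For (b), take $\tau=\tau_1$, $R=n^{1/(2s+d)}$ and $\eta=\epsilon R^{-s}$. The added spectral mass outside $B_r$ is at most $c\eta(r/R)^{-s}=c\epsilon r^{-s}$. Hence $C_\pm\in\mathcal H(s,H)$ for small $\epsilon$. By Lemma A.6(i), averaged over the locations, both divergences are at most $c\eta^2nR^{-d}=c\epsilon^2$. For small $\epsilon$, Pinsker's inequality makes both total variation distances at most $\alpha/2$. We conclude as in (a). $\square$

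PROOF OF THEOREM 4. (a) Work on the events of Lemmas A.3–A.5. By (16), $\beta_C(\Omega)\le c/n<\widehat\sigma$, so $C\in\mathcal S_0$. Let $\Gamma\in\mathcal S_0$ satisfy $\Gamma(0)\le C(0)+r_n(s)$, and put $\delta=f_\Gamma-f_C$. Choose $R_1<R_2$ in $\mathcal R$ with
$$R_1\asymp n^{1/(2s+2d)},\qquad R_2\asymp(n/\log n)^{1/(2s+d)}.$$

Let $R\in\mathcal R$ with $R\le R_2$, so that $z_R+r_n(s)\le cR^{-s}$. Both $\Gamma$ and $C$ satisfy (9), so (3) gives
$$\beta_\Gamma(R)=\Gamma(0)-\Gamma_R(0)\le r_n(s)+\beta_C(R)+2z_R\le cR^{-s}.$$
Thus $\Gamma$ inherits the unknown smoothness of $C$ up to frequency $R_2$. In particular,
$$\int_{B_R^c}|\delta|\le cR^{-s},\qquad R\in\mathcal R,\ R\le R_2. \tag{17}$$
It follows that $\sup_W|w(\Gamma-C)|\le2z_{R_2}+cR_2^{-s}\le c\,r_n(s)$. Since $w$ is bounded below on $W$, this is the first bound in (12).

For the second bound, (10) and (11) give
$$\int_{B_R}\delta^q\le cR^dn^{-q/2}\quad(R\in\mathcal R),\qquad\sup_{B_\Omega}|\delta|\le cn^{-1/2}\log n .$$
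We split $B_\Omega$ into three parts. On $B_{R_1}$, Jensen's inequality gives $\int\delta^2\le cR_1^d/n$, and $R_1^d/n\asymp n^{-(2s+d)/(2s+2d)}$.

On a dyadic shell $B_{2R}\setminus B_R$ with $R_1\le R<R_2$, Hölder's inequality and (17) give
$$\int\delta^2\le\Big(\int|\delta|\Big)^{\frac{q-2}{q-1}}\Big(\int\delta^q\Big)^{\frac1{q-1}}\le c\big\{R^{d-s(q-2)}n^{-q/2}\big\}^{1/(q-1)}.$$
Since $s(q-2)>d$, these bounds decrease geometrically. Since $R_1^{-s}\asymp R_1^dn^{-1/2}$, the first of them has order $R_1^d/n$. Their sum is therefore at most $cR_1^d/n$.

On $B_\Omega\setminus B_{R_2}$, the uniform bound and (17) give
$$\int\delta^2\le c\,r_n(s)\,n^{-1/2}\log n=o(R_1^d/n),$$
because $s/(2s+d)>s/(2s+2d)$.

Now $w(t)\{\Gamma(t)-C(t)\}=\int\delta(\omega)\cos(\omega\cdot t)\,d\omega$. By Plancherel's theorem, the contribution of $B_\Omega$ has squared $L^2$ norm at most $cR_1^d/n$. By (11), the remaining contribution is uniformly at most $2\widehat\sigma$. This proves (12).

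Finally, $C\in\mathcal S_0$ implies $\widetilde C(0)\le C(0)+1/n$. If $\tau=\tau_0$, then $C(0)\le\overline v\le C(0)+2\widehat\sigma\log n\le C(0)+r_n(s)$. These facts give the claims about $\widetilde C$ and $\mathcal S$.

(b) We use two standard results (Tsybakov [24], Chapter 2). The Varshamov–Gilbert bound states that, for $J\ge8$, there are at least $2^{J/8}$ vectors in $\{0,1\}^J$ at mutual Hamming distance at least $J/8$. Fano's inequality states that, if $K\geq2$ laws have pairwise divergences at most $\gamma$, then every rule for choosing among them errs under one of them with probability at least $1-(\gamma+\log2)/\log K$.

Let $R\asymp n^{1/(2s+2d)}$ be an even integer, and put $J=R^d/2$. Arrange the frequencies $(\pi/D)\{1,\dots,R\}^d$ into $J$ pairs $(\omega_{k,0},\omega_{k,1})$. For $\nu$ in the Varshamov–Gilbert set, put
$$C_{(\nu)}(u)=C_0(u)+\epsilon n^{-1/2}w(u)\sum_{k=1}^J\cos(\omega_{k,\nu_k}\cdot u).$$
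The added spectral measure is a sum of shifts of $f_1$ by at most $cR$, with total mass $\epsilon n^{-1/2}J\le c\epsilon R^{-s}$. Its mass outside $B_r$ is at most $c\epsilon r^{-s}$ for all $r\geq 1$. For $r\le2cR$ this follows from the total mass, and for larger $r$ from the decay of $f_1$. Hence $C_{(\nu)}\in\mathcal N\cap\mathcal H(s,H)$ for small $\epsilon$.

The cosines are orthogonal on $W$ and periodic. For distinct $\nu$ and $\nu'$ in the set, it follows that
$$c^{-1}\epsilon^2J/n\le\int_W(C_{(\nu)}-C_{(\nu')})^2\le\int_{\mathbb R^d}(C_{(\nu)}-C_{(\nu')})^2\le c\epsilon^2J/n .$$
All the $C_{(\nu)}$ agree at the origin. By Lemma A.6(i) and the Mecke formula, the pairwise divergences are therefore at most $cn\int(C_{(\nu)}-C_{(\nu')})^2\le c\epsilon^2J$.

Apply Fano's inequality to the rule that selects the $C_{(\nu)}$ nearest to $\check C$ in $L^2(W)$. For small $\epsilon$, this rule errs with probability at least $1-\alpha$ under some $\nu$. When it errs, $\int_W(\check C-C_{(\nu)})^2\ge\epsilon^2J/(4cn)$. Since $J/n\asymp n^{-(2s+d)/(2s+2d)}$, the proof is complete. $\square$

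## REFERENCES

[1] Bull, A. D. (2012). Honest adaptive confidence bands and self-similar functions. *Electron. J. Stat.* **6** 1490–1516.

[2] Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* **41** 722–750.

[3] Candès, E. and Tao, T. (2007). The Dantzig selector: Statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* **35** 2313–2351.

[4] Carpentier, A., Eisert, J., Gross, D. and Nickl, R. (2015). Uncertainty quantification for matrix compressed sensing and quantum tomography problems. arXiv:1504.03234.

[5] Carpentier, A., Klopp, O., Löffler, M. and Nickl, R. (2016). Adaptive confidence sets for matrix completion. arXiv:1608.04861.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. *Ann. Statist.* **42** 1787–1818.

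[7] Donoho, D. L. and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. *Ann. Statist.* **26** 879–921.

[8] Dümbgen, L. (1998). New goodness-of-fit tests and their application to nonparametric confidence sets. *Ann. Statist.* **26** 288–314.

[9] Giné, E. and Nickl, R. (2010). Confidence bands in density estimation. *Ann. Statist.* **38** 1122–1170.

[10] Guan, Y., Sherman, M. and Calvin, J. A. (2004). A nonparametric test for spatial isotropy using subsampling. *J. Amer. Statist. Assoc.* **99** 810–821.

[11] Hall, P., Fisher, N. I. and Hoffmann, B. (1994). On the nonparametric estimation of covariance functions. *Ann. Statist.* **22** 2115–2134.

[12] Hall, P. and Patil, P. (1994). Properties of nonparametric estimators of autocovariance for stationary random fields. *Probab. Theory Related Fields* **99** 399–424.

[13] Hoffmann, M. and Nickl, R. (2011). On adaptive inference and confidence bands. *Ann. Statist.* **39** 2383–2409.

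[14] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, New York.

[15] Kartsioukas, R., Stoev, S. and Hsing, T. (2023). Spectral density estimation of function-valued spatial processes. arXiv:2302.02247.

[16] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[17] Li, Y., Wang, N., Hong, M., Turner, N. D., Lupton, J. R. and Carroll, R. J. (2007). Nonparametric estimation of correlation functions in longitudinal and spatial data, with application to colon carcinogenesis experiments. *Ann. Statist.* **35** 1608–1643.

[18] Low, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.* **25** 2547–2554.

[19] Ma, S. and Yang, Y. (2026). Minimax rates for learning spectral Barron functions by deep ReLU neural networks. arXiv:2609.39020.

[20] Masry, E. (1978). Poisson sampling and spectral estimation of continuous-time processes. *IEEE Trans. Inform. Theory* **24** 173–183.

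[21] Masry, E. (1983). Non-parametric covariance estimation from irregularly-spaced data. *Adv. in Appl. Probab.* **15** 113–132.

[22] Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34** 229–253.

[23] Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations*. Kluwer, Dordrecht.

[24] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

[25] Wang, J., Cao, G., Wang, L. and Yang, L. (2019). Simultaneous confidence band for stationary covariance function of dense functional data. arXiv:1903.05522.

[26] Zhang, H. and Li, Y. (2020). Unified principal component analysis for sparse and dense functional data under spatial dependency. arXiv:2006.13489.
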